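# Wright–Fisher and Fleming–Viot filtering without the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duality makes the optimal filter of a Wright–Fisher or Fleming–Viot signal a finite mixture, but the number of components is exponential in the number of observed types. We determine the complexity of these filters. Exact evaluation is #P-hard. Nevertheless, for every data set and in every dimension, including infinite dimension, the likelihood can be approximated to relative error $\varepsilon$ and the filter can be sampled in polynomial time. The reason is that the posterior law of the dual process is a log-concave weighting of integer flows. We also prove a converse to the duality construction: in dimension at least two, with monomial duality functions, the only signals it admits are Wright–Fisher diffusions and independent Cox–Ingersoll–Ross processes.

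## 1. Introduction

### 1.1 The model

Let $\alpha$ be a finite measure of mass $\theta>0$ on a Polish type space. Let $X$ be the stationary Fleming–Viot process with parent-independent mutation measure $\alpha$ [7]. It is reversible with respect to the Dirichlet process law $\Pi_\alpha$. On a finite type space, or after projection onto a finite partition, it is the Wright–Fisher diffusion with generator
$$\mathcal A=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\frac12\sum_i(\alpha_i-\theta x_i)\partial_i .$$

At times $0=t_1<\dots<t_T=H$ we observe conditionally independent draws from $X_{t_j}$, with $n$ draws in all. Let $v_1,\dots,v_K$ be the distinct observed values. Put $\alpha_i=\alpha(\{v_i\})\ge0$, and let $y_{ij}$ count the draws of $v_i$ at time $t_j$. The filter has the form
$$\mathcal L(X_{t_T}\mid\text{data})=\sum_{m\in\mathbb N^K}w_m\,\Pi_{\alpha+\sum_i m_i\delta_{v_i}},\qquad \mathbb N=\{0,1,\dots\}.\tag{1}$$

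The likelihood has the form $L\prod_i\alpha(dv_i)$. On a finite type space the probability of the data is $L\prod_i\alpha_i$. For nonatomic $\alpha$, the probability of the observed pattern of ties is $\theta^KL$.

### 1.2 Previous results

Chaleyat-Maurel and Genon-Catalot [4] obtained (1) for two types. Papaspiliopoulos and Ruggiero [14] derived it for $K$ types from duality with a death process, with a stated cost of $O(n^{2K})$. They asked which other models have such filters, what structure these share, what their computational complexity is, and how to obtain faster approximate algorithms.

The recursions were extended to Fleming–Viot signals in [15], and to smoothing in [2, 9]. The number of components remains exponential in $K$, and the growth of $K$ quickly makes exact computation infeasible [1]. The available remedies are pruning [9], simulation of the dual [1, 10], and approximations valid for large samples at each time [11]. To my knowledge, no algorithm with guaranteed accuracy and cost polynomial in both $n$ and $K$ was known, and neither was a hardness result.

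Pruning alone cannot give such an algorithm. Take $K$ types with $\alpha_i=1$, observe each once, and predict over time $1/K$. Each dual lineage dies at a rate between $K/2$ and $K$. So, outside an event of exponentially small probability, between $K/4$ and $3K/4$ lineages survive. By symmetry, every component then has exponentially small weight.

### 1.3 New results

The times, $\theta$ and the $\alpha_i$ are given as rationals. *Polynomial* means polynomial in $n$, $\theta$, $H$ and the bit length of the input, with an absolute exponent. Note that $K\le n$. Write $V_i=\{v_i\}$, and let $V_0$ be the set of all other types.

**Theorem 1 (approximation is tractable).** There are randomized algorithms that do the following for every $\alpha$, all observation times and every data set.

**(a) Likelihood and moments.** Compute $L$ to relative error $\varepsilon$, with failure probability at most $\delta$, at cost polynomial also in $1/\varepsilon$ and $\log(1/\delta)$. The same holds for every posterior moment $\mathbb E[\prod_{r=1}^R X_{s_r}(V_{i_r})\mid\text{data}]$.

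**(b) Filtering.** Sample from the weights $(w_m)$, and hence from the filter, to total variation error $\varepsilon$, at cost polynomial also in $\log(1/\varepsilon)$.

**(c) Joint smoothing and prediction.** Sample $(X_{s_r}(V_i))_{r\le R,\,0\le i\le K}$ given the data, to Wasserstein error $\varepsilon$ for the metric $\max_r\|\cdot\|_1$, at cost polynomial also in $1/\varepsilon$.

The times $s_r$ are arbitrary rationals. When they are present, the cost is also polynomial in $R$, and $H$ is the span of all times involved.

In (a), the dependence on $1/\varepsilon$ cannot be made polylogarithmic unless #P problems can be solved efficiently.

**Theorem 2 (exact filtering is intractable).** Given $k$ in unary, it is #P-hard under Turing reductions to compute $L$ to absolute error $2^{-k}$. The same holds for the filter mean of the frequency of a given type. Both statements hold with $H\le1$, in each of these models:

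1. the Wright–Fisher model with uniform stationary law (all $\alpha_i=1$), the number of types being part of the input;
2. the Fleming–Viot model with nonatomic $\alpha$ and $\theta=1$.

The third theorem shows that these models essentially exhaust the multidimensional framework of [14]. In that framework, $X$ is any Markov process whose semigroup $P_t$ is reversible with respect to a probability $\pi$. There are probability densities $h(\cdot,m,\vartheta)$ with respect to $\pi$, indexed by $m\in\mathbb N^K$ and a parameter $\vartheta$. They satisfy $h(\cdot,0,\tilde\vartheta)=1$ for some $\tilde\vartheta$, and
$$P_th(\cdot,m,\vartheta)=\mathbb E^{m,\vartheta}\,h(\cdot,M_t,\Theta_t).\tag{2}$$
Here $\Theta$ solves an autonomous ODE, and $M$ jumps from $m$ to $m-e_i$ at rate $\lambda(|m|)\rho(\Theta_t)m_i$. The function $\lambda$ is positive and nondecreasing on $\{1,2,\dots\}$, and $\rho$ is positive and continuous.

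Call the duality *monomial* if $h(x,m,\vartheta)\propto u(x)^m\,h(x,0,\vartheta)$ for some functions $u_1,\dots,u_K\ge0$. This holds in the examples of [14]. By Bayes' rule it is automatic if there is no parameter $\vartheta$, updates have the additive form $m\mapsto m+N(y)$ used in [14], and each $e_i$ is a value of $N$.

**Theorem 3 (rigidity).** Suppose $K\ge2$ and the duality (2) is monomial, with the $u_i$ nonconstant and pairwise nonproportional in $L^2(\pi)$. After rescaling time and each $u_i$, the stationary process $u(X_t)$ is one of the following:

- $K$ coordinates of a Wright–Fisher diffusion with $K$ or $K+1$ types;
- $K$ independent Cox–Ingersoll–Ross processes, with generator $\sum_i\big(x_i\partial_i^2+(\alpha_i-x_i)\partial_i\big)$.

No continuity of paths is assumed in Theorem 3.

Theorem 1 uses a recent counting algorithm from the preprint of Chen and Liu [5], stated in Section 3. As there, cost is counted in arithmetic operations. Our contribution is the structure that brings filtering within reach of that algorithm. The resulting exponent is large, and we do not claim a practical implementation. Theorems 2 and 3 do not depend on [5].

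## 2. The posterior of the dual process

Write $(a)_m=a(a+1)\cdots(a+m-1)$ and $\Delta_j=t_{j+1}-t_j$, and put
$$r_i(m)=\tfrac12m(m-1+\alpha_i),\qquad \Lambda(M)=\tfrac12M(M-1+\theta).$$

For $B,D\in\mathbb N$, thought of as numbers of survivors and deaths, define
$$k_\Delta(B,D)=\int_{[0,\Delta]^D}\exp\Big(-\int_0^\Delta\Lambda\big(B+\#\{l:\tau_l>s\}\big)\,ds\Big)\,d\tau .\tag{3}$$

For $b\ge0$ put
$$\omega_{ij}(b)=\prod_{h=1}^{y_{ij}}r_i(b+h),$$
with one exception: at the first $j$ with $y_{ij}>0$, let $\omega_{ij}(b)$ be the constant $\frac12\prod_{h=2}^{y_{ij}}r_i(h)$. In all cases set $\omega_{ij}(b)=0$ for $b<0$. On $\mathbb N$, each $\omega_{ij}$ is a product of nonnegative affine functions. It is therefore **log-concave**, with no internal zeros.

A *history* is an array $d\in\mathbb N^{K\times T}$ with the same row sums as $y$. For $j<T$, the entry $d_{ij}$ counts the deaths of type $i$ in the $j$th gap. The last column counts the lineages present at the end. Put
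$$b_{ij}=\sum_{l<j}(y_{il}-d_{il}),\qquad B_j=\sum_ib_{ij},\qquad D_j=\sum_id_{ij},$$
and define
$$W(d)=\Phi(D)\prod_{i,j}\frac{\omega_{ij}(b_{ij})}{d_{ij}!},\qquad 
\Phi(D)=\frac{2^{D_T}}{(\theta)_{D_T}}\prod_{j<T}k_{\Delta_j}(B_{j+1},D_j).\tag{4}$$
If some $b_{ij}<0$, then $W(d)=0$. The history with no deaths in any gap has positive weight.

**Proposition 4.** We have $L=\sum_dW(d)$, and $(w_m)$ is the law of the last column of $d$ under $W/L$. Moreover,
$$\mathbb E\Big[\prod_rX_{s_r}(V_{i_r})\,\Big|\,\text{data}\Big]=c\,\frac{L(y')}{L(y)} .\tag{5}$$
Here $y'$ is $y$ with an extra observation of class $i_r$ at each time $s_r$, and class $0$ is treated as one type of mass $\alpha_0=\alpha(V_0)$. The factor $c$ is $\alpha_0$ if some $i_r=0$, and $1$ otherwise.

*Proof.* First let the type space be finite, with all $\alpha_i>0$. By reversibility, the unnormalized filter has density
$$x^{y_{\cdot T}}P_{\Delta_{T-1}}\big(\cdots x^{y_{\cdot2}}P_{\Delta_1}x^{y_{\cdot1}}\big)\tag{6}$$
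with respect to $\Pi_\alpha$. The generator acts on monomials by
$$\mathcal Ax^a=\sum_ir_i(a_i)x^{a-e_i}-\Lambda(|a|)x^a.$$

Let $R(a)=\prod_i\prod_{h=1}^{a_i}r_i(h)$. Expand $e^{\Delta\mathcal A}$ over the times and types of the downward steps. There are $|a-b|!/(a-b)!$ paths from $a$ to $b$, and each collects the factor $R(a)/R(b)$. Hence
$$P_\Delta x^a=\sum_{b\le a}\frac{R(a)}{R(b)}\,\frac{k_\Delta(|b|,|a-b|)}{(a-b)!}\,x^b .$$
The Dirichlet moments are
$$\int x^a\,d\Pi_\alpha=\frac{R(a)}{a!}\,\frac{2^{|a|}}{(\theta)_{|a|}}.$$

Insert these formulas into (6) and integrate. Now group the factors $R$ by observation time rather than by gap. This gives
$$\prod_j\frac{R(b_{\cdot j}+y_{\cdot j})}{R(b_{\cdot j})}=\prod_i\alpha_i\cdot\prod_{i,j}\omega_{ij}(b_{ij}),$$
because $b_{ij}=0$ at the first appearance of type $i$. This proves the formulas for $L$ and $w_m$. Formula (5) is Bayes' rule.

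For a general type space, take nested finite partitions that generate the Borel $\sigma$-field. Apply the finite case to the projected process and the cell labels of the data. The cells containing the $v_i$ are eventually distinct, and their masses decrease to the $\alpha_i$. For fixed $\theta$, each $W(d)$ is a polynomial in those masses, and the limiting sum is positive. Bounded convergence gives the likelihood. Dominated martingale convergence gives the conditional laws and moments. ∎

Formula (4) separates a factor for each type from a factor that sees only the totals. The next section shows that both have the concavity needed for approximate counting.

## 3. Proof of Theorem 1

### 3.1 A counting lemma

A family of sets is *laminar* if any two of its members are nested or disjoint. For a finite set $E$, let $\Omega=\{z\in\mathbb N^E:|z|=n\}$. A *laminar weight* on $\Omega$ is a nonzero function
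$$f(z)=\prod_{A\in\mathcal F}\phi_A\Big(\sum_{e\in A}z_e\Big),$$
where $\mathcal F$ is laminar and each $\phi_A$ is a nonnegative log-concave sequence with no internal zeros.

We use two known results.

**Fact A.** If $f$ is a laminar weight, then $-\log f$ is M-convex [12, §6.3]. Consequently $\sum_zf(z)x^z/z!$ is a Lorentzian polynomial [3, Theorem 3.14]. Polarization preserves the Lorentzian property [3, Proposition 3.1]. Lorentzian polynomials are log-concave on the positive orthant [3, Theorem 2.30].

**Fact B** (Chen and Liu [5, §1.1, log-concave subset convolution]). Let $\mu,\nu:2^U\to[0,\infty)$ be given by evaluation oracles. Suppose $\sum_S\mu(S)x^S$ and $\sum_S\nu(S)x^S$ are log-concave on the positive orthant. Suppose we are given a set in each support, and a bound $\mathcal R$ on the ratio of the largest to the smallest positive value of each function. Then
$$\sum_{S\subseteq U}\mu(S)\nu(U\setminus S)$$
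can be approximated to relative error $\varepsilon$, with failure probability $\delta$, at cost polynomial in $|U|$, $\log\mathcal R$, $1/\varepsilon$ and $\log(1/\delta)$.

The special case of counting common bases of two matroids also appears in [13].

**Lemma 5.** Let $f,g$ be efficiently computable laminar weights on $\Omega$, with rational values of bit length at most $\ell$. Suppose a point in each support is known. Then $\sum_zf(z)g(z)/z!$ can be approximated as in Fact B, at cost polynomial in $n,|E|,\ell,1/\varepsilon$ and $\log(1/\delta)$.

*Proof.* Let $U=E\times\{1,\dots,n\}$. For $S\subseteq U$ of size $n$, let $z_e$ be the number of elements of $S$ above $e$, and put
$$\mu(S)=\frac{g(z)}{z!\,\prod_e\binom n{z_e}},\qquad \nu(U\setminus S)=f(z).$$
All other values of $\mu$ and $\nu$ are zero.

The generating polynomial of $\mu$ is the polarization of $\sum_z g(z)x^z/z!$. The function $\nu$ is itself a laminar weight on $U$, of degree $|U|-n$. To see this, use the sets $A\times\{1,\dots,n\}$ with the reflected sequences $\phi_A(n|A|-\cdot)$, and use singletons to restrict each coordinate to $\{0,1\}$.

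By Fact A both polynomials are log-concave. Each $z$ comes from $\prod_e\binom n{z_e}$ sets $S$, so Fact B estimates the required sum. ∎

### 3.2 Likelihood and moments

Fix $\eta\in(0,1)$. Divide each gap into $N$ equal slots, where $N$ is the least positive integer with $N\ge n(n+\theta)H/\eta$. Add a final slot $*$. Let $\delta_s$ be the length of slot $s\ne*$, and let $E=\{1,\dots,K\}\times\{\text{slots}\}$.

An array $z\in\Omega$ determines an array $d(z)$: sum over the slots in each gap, and use slot $*$ as column $T$. Let $Z_s=\sum_iz_{is}$. For a slot $s$ in gap $j$, let
$$M_s=\sum_{l\le j}\sum_iy_{il}-\sum_{s'\le s}Z_{s'} .$$
Define
$$f(z)=\mathbf 1\{d(z)\text{ has the row sums of }y\}\prod_{i,j}\omega_{ij}(b_{ij}),$$
$$g(z)=\frac{2^{Z_*}}{(\theta)_{Z_*}}\prod_{s\ne*}\delta_s^{Z_s}e^{-\delta_s\Lambda(M_s)} .$$

*Both are laminar weights.* The factors of $f$ are log-concave functions of sums over initial segments of single rows, and these sets form a laminar family. The factors of $g$ depend on sums over single columns and over initial unions of columns, which also form a laminar family. These factors are log-concave because $\Lambda$ is convex on $\mathbb Z$ and $(\theta)_Z$ is log-convex in $Z$.

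*They approximate $W$.* Fix a history $d$. By the multinomial theorem,
$$\sum_{z:\,d(z)=d}\frac{f(z)g(z)}{z!}$$
is exactly the expression (4), with each $\tau_l$ in the exponent of (3) rounded down to the start of its slot. Rounding one death time changes the exponent by at most $(n+\theta)H/N$. There are at most $n$ deaths, so the sum is within a factor $e^{\pm\eta}$ of $W(d)$.

*They can be made rational.* Write
$$e^{-\delta_s\Lambda(M)}=p_s^{M(M-1)/2}q_s^M,\qquad p_s=e^{-\delta_s},\quad q_s=e^{-\theta\delta_s/2}.$$
Replace $p_s$ and $q_s$ by rationals in $(0,1]$ whose logarithms are accurate to $\eta/(n^2NT)$. This preserves log-concavity exactly. For every history we now have
$$e^{-2\eta}W(d)\le\sum_{z:\,d(z)=d}\frac{f(z)g(z)}{z!}\le e^{2\eta}W(d).\tag{7}$$

All values have polynomial bit length. The weight $g$ is positive everywhere. The weight $f$ is positive when each row has all its mass in slot $*$. Lemma 5 and (7), with $\eta$ a small multiple of $\varepsilon$, approximate $L$. Formula (5) then gives the moments. This proves (a).

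### 3.3 Sampling the filter

Order the entries of $d$ column by column. Prescribing an entry $d_{ij}$ adds to $f$ a constraint on the slots of gap $j$ in row $i$, and the family remains laminar.

A prescribed initial list of entries has an extension of positive weight exactly when its extension with no further deaths has positive weight. We can therefore detect a zero total weight, and otherwise find a support point. So Section 3.2 also approximates the total weight of all extensions of any initial list.

We now follow Jerrum, Valiant and Vazirani [8]. Estimate these totals, and $L$, within a factor $e^{\pm1/(8KT)}$. Draw the entries of $d$ successively, in proportion to the estimates. Let $\hat p(d)$ be the product of the probabilities used. If all estimates are accurate, $\hat p(d)$ is within a factor $e^{\pm1/4}$ of $W(d)/L$. Accept $d$ with probability
$$\frac{W(d)}{2\hat L\,\hat p(d)}\in[0.3,\,0.9].$$

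For the analysis, imagine that estimates are drawn in advance for all initial lists, with inaccurate ones replaced by the true values. Conditionally on them, an accepted history has law exactly $W/L$. In $O(\log(1/\varepsilon))$ trials, some history is accepted except with probability $\varepsilon/3$.

The real algorithm consults polynomially many estimates. At a cost logarithmic in $1/\varepsilon$, it therefore agrees with the imagined one except with probability $\varepsilon/3$.

Finally, the convolution formula for exponentials gives
$$k_\Delta(B,D)=D!\sum_{h=0}^D\frac{e^{-\Delta\Lambda(B+h)}}{\prod_{0\le h'\le D,\ h'\ne h}\big(\Lambda(B+h')-\Lambda(B+h)\big)} .$$
By (3), positive weights are at least $2^{-\mathrm{poly}}$. So acceptance probabilities can be evaluated to the required precision at polynomial cost. Returning the last column of $d$ proves (b).

### 3.4 Smoothing

Generate $N'$ further virtual observations at each time $s_r$, one at a time, recording only their classes $V_i$. The conditional probabilities of each draw are ratios of moments (5). By (a), the joint law of all these draws can be sampled to total variation error $\varepsilon/4$.

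Return their empirical frequencies. Under the exact law, the expected $\ell^1$ error at each time is at most $\sqrt{(K+1)/N'}$. Taking $N'\ge4R^2(K+1)/\varepsilon^2$ proves (c), since the metric has diameter at most 2. ∎

On a finite type space, the same proof works with every type kept as a separate class. This also covers signals outside the conjugate family.

**Corollary 6 (selection).** Consider the stationary Wright–Fisher diffusion with symmetric rational diploid selection coefficients $|\sigma_{ij}|\le\sigma$. Its likelihood can be approximated to relative error $\varepsilon$. The cost is polynomial also in $1/\varepsilon$ and the number of types, multiplied by $e^{O(G)}$, where $G=\sigma+\sigma(1+\theta+\sigma)H$. In particular, for fixed $\sigma,\theta,H$ the cost is polynomial in the sample size and the dimension.

*Proof.* Let $V(x)=\frac12\sum\sigma_{ij}x_ix_j$ and $\Gamma(f,g)=\sum x_i(\delta_{ij}-x_j)\partial_if\,\partial_jg$. The generator with selection is $\mathcal A+\Gamma(V,\cdot)$, and its stationary law is proportional to $e^{2V}\Pi_\alpha$. By Girsanov's formula (see [7]), its path law has density $e^\Psi/\int e^{2V}d\Pi_\alpha$ with respect to the neutral one, where
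$$\Psi=V(X_0)+V(X_H)-\int_0^H\big(\mathcal AV+\tfrac12\Gamma(V,V)\big)(X_s)\,ds .$$

We have $|\Psi|\le G$ in every dimension. It therefore suffices to estimate $\int e^{2V}d\Pi_\alpha$ and the neutral expectation $\mathbb E[e^\Psi\mid\text{data}]$ to additive error a small multiple of $\varepsilon e^{-G}$. The first is ordinary Monte Carlo.

For the second, replace the time integral by $H$ times an average over $R$ independent uniform times. The mean error is $O(G/\sqrt R)$. Polynomially many bits of each time suffice, because the neutral process is Hölder continuous in mean and the data have probability at least $2^{-\mathrm{poly}}$. Sample the signal at these times and at $0,H$ by (c), and average over repetitions. The resulting approximation of $\Psi$ is $O(G)$-Lipschitz for the metric in (c), so the cost is as stated. ∎

## 4. Proof of Theorem 2

We reduce from counting perfect matchings in a bipartite graph, which is #P-hard [16]. Let the left vertices be $1,\dots,p$ and the right vertices be $p+1,\dots,T=2p$. Assume no vertex is isolated. The vertices index the observation times.

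### Step 1: encoding the graph

Let $\beta=1$ in the uniform model and $\beta=2$ in the nonatomic model. For each edge $uv$ with $u<v$, introduce one type, observed $\beta$ times at $t_u$ and $\beta$ times at $t_v$. For now, treat $\theta$ as a free parameter.

By (4), $L=\Phi(F)$. Here $\Phi$ is the linear functional sending $\xi^D$ to $\Phi(D)$, and
$$F=\prod_iF_i,\qquad F_i(\xi)=\sum_{d_{i\cdot}}\prod_j\omega_{ij}(b_{ij})\frac{\xi_j^{d_{ij}}}{d_{ij}!}.$$

Put $S_j=\xi_j+\dots+\xi_T$. For the type of edge $uv$, split the sum according to the number of deaths between $t_u$ and $t_v$:
$$\alpha_i=1:\qquad F_i=\tfrac12\Big[\tfrac12(S_u-S_v)S_v+2\,\frac{S_v^2}{2!}\Big]=\tfrac14S_v(S_u+S_v),$$
$$\alpha_i=0:\qquad F_i=\tfrac12\Big[3(S_u-S_v)\frac{S_v^3}{3!}+18\,\frac{S_v^4}{4!}\Big]=\tfrac18S_v^3(2S_u+S_v).$$
In both cases
$$F=\prod_{uv}2^{-\beta-1}S_v^{2\beta-1}(\beta S_u+S_v).$$

Set $k^*_u=1$ for left vertices and $k^*_v=2\beta\deg v-1$ for right vertices. A term of the product equals a multiple of $S^{k^*}$ exactly when the edges contributing $\beta S_u$ form a perfect matching. Thus the coefficient $[S^{k^*}]F$ is a known positive multiple of the number of perfect matchings. We recover this coefficient from values of $L$.

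### Step 2: a spectral expansion

Let $S^k$ be a monomial of $F$, or let $k=k^*$. For $j<T$ put
$$J_j(k)=\sum_{l\le j}\Big(\sum_iy_{il}-k_l\Big).$$
These numbers lie in $\{0,\dots,n\}$ and determine $k$.

Expanding $S^k$ in the variables $\xi$ amounts to the following procedure. Release $k_j$ labelled tokens at time $t_j$, and let each token choose a column $j'\ge j$ in which to die. If $a$ tokens enter gap $j$ and $b$ survive it, the gap contributes $\binom ab k_{\Delta_j}(J_j+b,a-b)$ to $\Phi(S^k)$.

Let $Q_j$ be the lower bidiagonal matrix on $\{0,\dots,k_1+\dots+k_j\}$ with
$$Q_j(a,a)=-\Lambda(J_j+a),\qquad Q_j(a,a-1)=\theta a/2 .$$
By (3),
$$e^{\Delta_jQ_j}(a,b)=(\theta/2)^{a-b}\binom ab k_{\Delta_j}(J_j+b,a-b).$$

Write $(U_j\phi)(a)=\phi(a+k_j)$ and $\psi(a)=\theta^a/(\theta)_a$. Then
$$(\theta/2)^n\,\Phi(S^k)=\big(U_1e^{\Delta_1Q_1}U_2\cdots e^{\Delta_{T-1}Q_{T-1}}U_T\psi\big)(0).\tag{8}$$

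The eigenvalues of $Q_j$ are distinct, so $e^{\Delta Q_j}=\sum_he^{-\Delta\Lambda(J_j+h)}E_{j,h}$, where
$$E_{j,h}=\prod_{h'\ne h}\frac{Q_j+\Lambda(J_j+h')}{\Lambda(J_j+h')-\Lambda(J_j+h)} .$$
We need two properties of these projections.

1. Since $\Lambda(a)-\Lambda(b)=\frac12(a-b)(\theta+a+b-1)$, the entries of $E_{j,h}$ are rational functions of $\theta$ whose denominators divide $(\theta)_{2n}$. The same holds for $\psi$.
2. As $\theta\to\infty$, we have $\psi\to1$ and $E_{j,h}\to\prod_{h'\ne h}(Q+h')/(h'-h)$, where $Q\phi(a)=a(\phi(a-1)-\phi(a))$. Since $Q1=0$, this limit sends the constant function $1$ to $1$ if $h=0$, and to $0$ otherwise.

### Step 3: isolating the coefficient

Let $J^*=J(k^*)$ and $c_j=Tn^3+1+J^*_j$. Take $\Delta_j=c_j\tau$. For $I\in\{0,\dots,n\}^{T-1}$ put
$$A(I)=\sum_jc_jI_j,\qquad B(I)=\sum_jc_jI_j(I_j-1).$$

Insert the spectral expansions into (8), put $I_j=J_j+h_j$, and sum over the monomials of $F$. This gives
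$$(\theta/2)^nL=\sum_{A,B}C_{A,B}(\theta)\,q^{\theta A+B},\qquad q=e^{-\tau/2},\tag{9}$$
where $A$ and $B$ range over polynomially bounded nonnegative integers.

By property 2, only the terms with all $h_j=0$ survive as $\theta\to\infty$. Therefore
$$\lim_{\theta\to\infty}C_{A,B}(\theta)=\sum_{k:\ A(J(k))=A,\ B(J(k))=B}[S^k]F .$$

Let $A^*=A(J^*)$ and $B^*=B(J^*)$. Suppose $J$ gives these same two values. Then $\sum c_jJ_j^r=\sum c_j(J_j^*)^r$ for $r=1,2$. Divide by $Tn^3+1$ and compare remainders for $r=1$ and quotients for $r=2$. We obtain
$$\sum_jJ_j^*J_j=\sum_j(J^*_j)^2=\sum_jJ_j^2 ,$$
so $J=J^*$. Hence $C_{A^*,B^*}(\theta)\to[S^{k^*}]F$.

By property 1, $\big((\theta)_{2n}\big)^T\,C_{A^*,B^*}(\theta)$ is then a polynomial of degree at most $2nT$. Its coefficient of $\theta^{2nT}$ is $[S^{k^*}]F$.

### Step 4: interpolation

Let $\theta$ be a polynomially bounded integer larger than every $B$ in (9). Then (9) is a polynomial in $q$, of degree at most a polynomially bounded $\bar D$. Its coefficient of $q^{\theta A^*+B^*}$ is $C_{A^*,B^*}(\theta)$. Recover that coefficient by interpolation at
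$$\tau=\frac{l}{(\bar D+1)\sum_jc_j},\qquad l=1,\dots,\bar D+1 .$$
All these instances have rational times and $H\le1$.

Repeat for $2nT+1$ values of $\theta$, and interpolate in $\theta$. In both interpolations the nodes are polynomially bounded and at least inverse-polynomially separated. So the number of perfect matchings is a linear combination of polynomially many values of $L$. The coefficients have size $2^{\mathrm{poly}}$ and can be efficiently approximated to any precision. Polynomially many digits of each value therefore determine this integer.

### Step 5: realizing the values of $\theta$

In the uniform model, take $\theta$ at least the number of edges, and add unobserved types until there are $\theta$ types.

In the nonatomic model we simulate $\theta=1+2P$ using $\theta=1$. Add $P$ new types, each observed once at $t_1$ and once at $t_T$. Each has $F_i=\xi_T^2/4$. Together they increase the number of lineages by $P$ in every gap, and they increase $D_T$ by $2P$. Showing the dependence on $\theta$ by a subscript, we have
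$$\Lambda_1(P+M)=\Lambda_1(P)+\Lambda_{1+2P}(M),\qquad (1)_{2P+D}=(2P)!\,(1+2P)_D .$$
Hence, by (4),
$$L_1(\text{padded data})=\frac{e^{-HP^2/2}}{(2P)!}\,L_{1+2P}(\text{data}).$$
We may therefore use odd values of $\theta$ in Step 4, losing only polynomially many digits. This proves hardness of $L$ in both models.

### Step 6: filter means

In both models $L$ is a product of $n$ successive predictive probabilities. These are obtained from filter means using
$$\mathbb E[X_{t+\Delta}(\{v\})\mid X_t]=e^{-\theta\Delta/2}X_t(\{v\})+(1-e^{-\theta\Delta/2})\,\alpha(\{v\})/\theta .$$
In the nonatomic case, the probability of a new value is obtained by subtraction from 1. All factors lie in $[0,1]$, so their absolute errors at most add. High-precision filter means therefore give high-precision likelihoods. ∎

## 5. Proof of Theorem 3

We first show that duality forces posterior means to be linear in $m$. Deducing the prior from such linearity is in the spirit of Johnson's sufficientness postulate [17] and of Diaconis and Ylvisaker [6]. Here it also determines the dynamics.

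Let $Z(m)=\pi(u^m)$. This is finite and positive because $h(\cdot,m,\tilde\vartheta)$ is a probability density. Put $h_m=u^m/Z(m)$, and rescale so that $\pi(u_i)=1$.

**Removing the deterministic component.** Start $\Theta$ at $\tilde\vartheta$. Taking $m=0$ in (2) gives $h(\cdot,0,\Theta_t)=1$, so $h(\cdot,m,\Theta_t)=h_m$ for all $t$. Taking $m=e_i$ gives
$$P_t(u_i-1)=\exp\Big(-\lambda(1)\int_0^t\rho(\Theta_s)\,ds\Big)(u_i-1).$$
Since $u_i$ is nonconstant, the semigroup property forces $\rho(\Theta_t)$ to be constant. Absorb this constant into $\lambda$.

**Posterior means are linear.** Let
$$p_i(m)=\pi(u_ih_m)=\frac{Z(m+e_i)}{Z(m)},\qquad \Sigma_{ij}=\operatorname{Cov}_\pi(u_i,u_j).$$
Reversibility and duality give
$$\mathbb E^m[p_i(M_t)-1]=\pi\big((u_i-1)P_th_m\big)=e^{-\lambda(1)t}\big(p_i(m)-1\big).$$
Differentiate at $t=0$. With $\ell=|m|$, this yields
$$\big(\ell\lambda(\ell)-\lambda(1)\big)\big(p_i(m)-1\big)=\lambda(\ell)\sum_jm_j\big(p_i(m-e_j)-1\big).$$

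The first factor on the left is positive for $\ell\ge2$. Also $p_i(e_j)-1=\Sigma_{ij}$ and $\sum_jm_j(m-e_j)=(\ell-1)m$. Induction on $\ell$ gives
$$p_i(m)=1+c_\ell(\Sigma m)_i,\qquad c_1=1,\qquad c_\ell=\frac{(\ell-1)\lambda(\ell)}{\ell\lambda(\ell)-\lambda(1)}\,c_{\ell-1}>0 .\tag{10}$$

**Updates commute.** Both $p_i(m)p_j(m+e_i)$ and $p_j(m)p_i(m+e_j)$ equal $Z(m+e_i+e_j)/Z(m)$. For $i\ne j$ and $\ell\ge1$, substituting (10) gives
$$\big((\Sigma m)_i-(\Sigma m)_j\big)\big(c_\ell-c_{\ell+1}+c_\ell c_{\ell+1}\Sigma_{ij}\big)=0 .$$

Since $\operatorname{Var}_\pi(u_i-u_j)>0$, the first factor is nonzero for at least one of $m=\ell e_i$ and $m=\ell e_j$. Hence
$$\frac1{c_{\ell+1}}-\frac1{c_\ell}=-\Sigma_{ij}\qquad\text{for all }i\ne j\text{ and all }\ell\ge1.$$

So all off-diagonal covariances have a common value $-\kappa$, and $1/c_\ell=1+(\ell-1)\kappa$. Positivity of every $c_\ell$ gives $\kappa\ge0$. Positivity of $Z(e_i+e_j)=1-\kappa$ gives $\kappa<1$. With $\beta_i=\Sigma_{ii}+\kappa>0$, we obtain
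$$\frac{Z(m+e_i)}{Z(m)}=\frac{1-\kappa+\beta_im_i}{1-\kappa+\kappa|m|}.\tag{11}$$
Put $\alpha_i=(1-\kappa)/\beta_i$.

**The case $\kappa>0$.** Put $\theta=(1-\kappa)/\kappa$ and $x_i=\kappa u_i/\beta_i$. By (11),
$$\pi(x^m)=\frac{\prod_i(\alpha_i)_{m_i}}{(\theta)_{|m|}} .$$
With $a=\sum_i\alpha_i$, the variance of $\sum_ix_i$ is $a(\theta-a)/(\theta^2(\theta+1))$, so $a\le\theta$. These are therefore the moments of the first $K$ coordinates of a Dirichlet$(\alpha_1,\dots,\alpha_K,\theta-a)$ vector. The last coordinate is absent if $a=\theta$.

Substituting $c_\ell=(\theta+1)/(\theta+\ell)$ into (10) gives
$$\lambda(\ell)=\lambda(1)\,\frac{\theta+\ell-1}{\theta}.$$
After a change of time scale, these are the rates of the Wright–Fisher dual. By (2), every conditional moment of $x(X_t)$ given $X_0$ equals the corresponding Wright–Fisher moment started from $x(X_0)$. A compactly supported law is determined by its moments. So $x(X_t)$ has the stated stationary law and transition function.

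**The case $\kappa=0$.** Put $x_i=u_i/\beta_i$. By (11), $\pi(x^m)=\prod_i(\alpha_i)_{m_i}$. These are the moments of independent gamma variables. Since $c_\ell=1$, (10) shows that $\lambda$ is constant, and we rescale time to make it 1.

The operator $\sum_i\big(x_i\partial_i^2+(\alpha_i-x_i)\partial_i\big)$ sends $h_m$ to $\sum_im_i(h_{m-e_i}-h_m)$. So the conditional moments agree with those of independent Cox–Ingersoll–Ross processes. Their stationary and transition laws have exponential moments and are thus determined by their moments. ∎

**The condition $K\ge2$ is necessary.** For $0<a,q<1$, consider the little $q$-Laguerre birth–death chain on $\mathbb N$, with upward rate $aq^{-x}$ and downward rate $q^{-x}-1$. It is nonexplosive, reversible and positive recurrent. With $u(x)=q^x$, its generator sends $u^m$ to
$$(q^{-m}-1)\big((1-aq^m)u^{m-1}-u^m\big).$$
It therefore satisfies (2) with $K=1$, $Z(m)=\prod_{l=1}^m(1-aq^l)$ and $\lambda(m)=(q^{-m}-1)/m$, although it is not a diffusion.
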